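\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Stein variational gradient descent in high dimension:\\ no smooth kernel is efficient in the mean field regime}
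\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the running time of Stein variational gradient descent depends on the dimension $d$. The known bounds that are polynomial in $d$ measure the error in kernel Stein discrepancy. We prove that, in the mean field regime, no polynomial bound holds in total variation, relative entropy or Wasserstein distance. For every $\beta<1/3$ and every smooth kernel with bounds of size $\exp(o(d^\beta))$, there is a strongly log-concave target with condition number at most $3$ on which the method, started from the standard Gaussian, stays at total variation distance $1-o(1)$ up to time $\exp(d^\beta/12)$. The kernel may be matrix valued, and it may be chosen adaptively from a family with $\exp(o(d^\beta))$ parameters. The result holds in continuous and discrete time. A version for $N$ particles holds up to the smaller of this time and $N^{1/5}$.
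\end{abstract}

\section{Introduction}

Stein variational gradient descent (SVGD) \cite{LW} approximates a probability density $\pi\propto e^{-V}$ on $\R^d$ by particles that obey
\begin{equation}\label{eq:ps}
\dot x_i(t)=v_{\theta_t}[\mu^N_t](x_i(t)),\qquad \mu_t^N=\frac1N\sum_{j=1}^N\delta_{x_j(t)},
\end{equation}
with the velocity field
\begin{equation}\label{eq:v}
v_\theta[\mu](x)=\int_{\R^d}\big(\dv_yK_\theta(x,y)-K_\theta(x,y)\nabla V(y)\big)\,\mu(dy).
\end{equation}
Here $K_\theta$ is a positive semidefinite matrix-valued kernel, and $(\dv_yK)_i=\sum_j\partial_{y_j}K_{ij}$. The parameter $\theta_t$ stands for whatever the method tunes as it runs, such as a bandwidth, a preconditioner or a projection. The original method has $K_\theta=k_\theta I$ with a scalar kernel $k_\theta$. The mean field equation associated with \eqref{eq:ps} is
\begin{equation}\label{eq:mf}
\partial_t\rho_t+\dv\big(\rho_t\,v_{\theta_t}[\rho_t]\big)=0 .
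\end{equation}

For a fixed scalar kernel and a fixed dimension, Lu, Lu and Nolen \cite{LLN} derived \eqref{eq:mf} from \eqref{eq:ps} and proved that $\rho_t$ converges weakly to $\pi$. We let the dimension grow and consider targets with
\begin{equation}\label{eq:class}
\tfrac12I\le\nabla^2V\le\tfrac32I .
\end{equation}
The question is whether some choice of kernel makes \eqref{eq:mf} reach all such targets in time polynomial in $d$. We prove that, from the standard Gaussian initialization $\gamma$, no smooth kernel does, and neither does any adaptive choice among smooth kernels with polynomially many parameters.

\subsection{Motivation}

The class \eqref{eq:class} is a standard benchmark for sampling algorithms. The law of the Langevin diffusion satisfies $\KL(\rho_t\|\pi)\le e^{-t}\KL(\rho_0\|\pi)$ for these targets \cite{BGL}, and its discretization needs polynomially many gradient evaluations \cite{Dal}. For SVGD, the guarantees that are polynomial in $d$ control only the kernel Stein discrepancy (KSD), which depends on the kernel and is weaker than the usual distances. It has been open whether a good kernel turns them into guarantees comparable with those for Langevin dynamics. Much work on kernel design for high dimensions has this aim.

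We construct a target $\pi$ that is almost singular with respect to $\gamma$, although the KSD between the two is exponentially small for every kernel in the family. This alone does not give the result. If the initial velocity has size $\tau$, a stability estimate of Dobrushin type \cite{Dob,LLN} keeps the solution near $\gamma$ only for a time of order $\log(1/\tau)$, which is polynomial in $d$. We must exclude the possibility that the nonlinear dynamics amplifies the small signal.

To do so we use the two central ideas of \cite{LLN}. First, both \eqref{eq:ps} and \eqref{eq:mf} are described by a \emph{mean field characteristic flow}, which is defined on all of $\R^d$. Second, the positivity of the kernel gives a sign to the derivative of the relative entropy. In \cite{LLN} these ideas show that the solution relaxes to $\pi$. Here we let the characteristic flow carry $\gamma$ as a passive tracer, and we measure the entropy of the tracer relative to $\gamma$, which is the wrong target. The part of the velocity that is linear in the displacement is then dissipative, up to an error of relative size $\tau$. Only a quadratic term can drive the motion, and it needs a time of order $\tau^{-1/2}$.

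\subsection{Relevant Literature}

The mean field equation goes back to \cite{Liu}. Rates in KSD for its time discretization were proved in \cite{Korba}, and with polynomial dependence on $d$ in \cite{SSR}. For finitely many particles, the first rate for general targets \cite{SM} was improved in \cite{BBG} to a time-averaged KSD bound of order $d/\sqrt N$. See \cite{BBK} for propagation of chaos over long times. The Wasserstein bound in \cite{BBG} is of order $N^{-\alpha/d}$. Such a rate is unavoidable for an empirical measure, and it says nothing about the efficiency of \eqref{eq:mf}.

Convergence in strong distances is known for special kernels. Exponential rates are proved in \cite{Chewi,CSW} for kernels that are built from the target and are not smooth on the diagonal; see also \cite{TdH}. Local polynomial rates for Riesz kernels on the torus are obtained in \cite{CCCF}. These kernels fall outside our assumptions.

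Three kinds of negative results are closest to ours. The Stein logarithmic Sobolev inequality fails for regular kernels \cite{DNS}. This obstructs an exponential rate, but it leaves room for a complexity polynomial in $d$ and in the inverse accuracy. Certain light-tailed kernels give a KSD that does not control weak convergence \cite{GM}, which is a statement about the discrepancy rather than the dynamics. Finally, standard kernels underestimate the variance when $N$ is not large compared with $d$ \cite{Zhuo,Ba}, which is an effect of having few particles. Proposed remedies use matrix-valued kernels \cite{WTBL}, projections \cite{CG,Grass} or slices \cite{GLH}. To our knowledge, there has been no superpolynomial lower bound for the mean field dynamics that applies to general kernels.

Two further ideas in the proof have precedents. Averaging over many nearly orthogonal functions is the standard way to prove lower bounds for linear and kernel methods \cite{Barron,KMS}, and periodic ridge functions are known to be hard to learn by gradient methods \cite{Shamir}. Stability of SVGD over polynomially long times was proved in \cite{CS} for data close to the target. We need stability near a measure that is far from the target, with constants polynomial in $d$ and with a kernel that changes in time.

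\subsection{Plan of the Paper}

Section~\ref{sec:main} contains the assumptions and the main results. In Section~\ref{sec:flow} we prove a deterministic stability estimate for the characteristic flow. Section~\ref{sec:targets} constructs the targets. In Section~\ref{sec:proofs} we estimate the sampling error and prove the main theorems.

\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Assumptions and Notation}

Let $d\ge2$, $p\ge1$ and $B\ge1$, and let $\Theta$ be a nonempty subset of $[0,1]^p$.

\begin{assumption}\label{ass:K}
For each $\theta\in\Theta$, the kernel $K_\theta:\R^d\times\R^d\to\R^{d\times d}$ is positive semidefinite and $K_\theta(y,x)=K_\theta(x,y)^T$. For $|\alpha|,|\alpha'|\le3$ the derivatives $\partial_x^\alpha\partial_y^{\alpha'}K_\theta$ are continuous, and their entries satisfy
\begin{align*}
|\partial_x^\alpha\partial_y^{\alpha'}(K_\theta)_{ij}(x,y)|&\le B,\\
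|\partial_x^\alpha\partial_y^{\alpha'}(K_\theta-K_{\theta'})_{ij}(x,y)|&\le B(1+|x|)^2(1+|y|)^2|\theta-\theta'|_\infty .
\end{align*}
\end{assumption}

Gaussian and inverse multiquadric kernels satisfy this with $B$ and $p$ polynomial in $d$, if the bandwidth lies between $d^{-k}$ and $d^k$ for a fixed $k$. So do their compositions with linear maps, and polynomially many sums of these with matrix weights, if all entries are polynomially bounded. Some bound on the size of the kernel is necessary, because multiplying it by a constant rescales time.

We put
\[
A=dBp\ge2 .
\]
The letters $C$ and $c$ denote positive universal constants that may change from line to line. Thus $A^C$ absorbs every polynomial in $d$, $B$ and $p$. We write $\gamma$ for the standard Gaussian measure, $\cW_2$ for the quadratic Wasserstein distance, and $\TV(\mu,\nu)=\sup_S|\mu(S)-\nu(S)|$.

Let $\HH_\theta$ be the reproducing kernel Hilbert space of vector fields associated with $K_\theta$. We omit $\theta$ from its norm and inner product. Its elements are of class $C^3$. For $|\alpha|\le3$, the functional $u\mapsto\partial^\alpha u_i(x)$ is represented by an element $\kappa^\alpha_i(x)\in\HH_\theta$, and
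\begin{equation}\label{eq:rep}
\langle\kappa_i^\alpha(x),\kappa_j^{\alpha'}(y)\rangle=\partial_x^\alpha\partial_y^{\alpha'}(K_\theta)_{ij}(x,y),
\qquad |\partial^\alpha u_i(x)|\le\sqrt B\,\|u\| ;
\end{equation}
see \cite{MG}. The Stein operators of $\pi$ and $\gamma$ are
\[
\cA_\pi u=\dv u-\nabla V\cdot u,\qquad \cA_\gamma u=\dv u-x\cdot u .
\]
The field \eqref{eq:v} is the element of $\HH_\theta$ determined by
\begin{equation}\label{eq:riesz}
\langle v_\theta[\mu],u\rangle=\int\cA_\pi u\,d\mu\qquad\text{for all }u\in\HH_\theta ,
\end{equation}
and its norm is the KSD of $\mu$ with respect to $\pi$.

Following \cite{LLN}, we describe solutions through their characteristic flow.

\begin{definition}\label{def:run}
Let $\mu_0$ be a probability measure with finite first moment. A \emph{run started from $\mu_0$} consists of parameters $\theta_t\in\Theta$ and maps $X_t:\R^d\to\R^d$ with $X_0(x)=x$. With $\mu_t=(X_t)_\#\mu_0$ and $v_t=v_{\theta_t}[\mu_t]$, one of the following must hold.
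\begin{itemize}
\item[(i)] \emph{Continuous time.} The map $t\mapsto\theta_t$ is measurable, the first moment of $\mu_t$ is locally bounded in $t$, and
\begin{equation}\label{eq:flow}
X_t(x)=x+\int_0^tv_r(X_r(x))\,dr .
\end{equation}
\item[(ii)] \emph{Discrete time.} The variable $t$ ranges over a sequence $0=t_0<t_1<\cdots$ with steps $\eta_j=t_{j+1}-t_j\le1/(8d^2B)$, and
\[
X_{t_{j+1}}(x)=X_{t_j}(x)+\eta_jv_{t_j}(X_{t_j}(x)).
\]
\end{itemize}
\end{definition}

In case (i), $\mu_t$ solves \eqref{eq:mf}, and for $\mu_0=\mu_0^N$ the points $x_i(t)=X_t(x_i(0))$ solve \eqref{eq:ps}. Case (ii) is the algorithm itself, with a step restriction of the kind used in descent lemmas \cite{Korba}. We place no restriction on how $\theta_t$ and $\eta_j$ are selected. They may depend on $V$ and on the whole trajectory. Our results apply to every run, so existence and uniqueness play no role.

\subsection{Main Results}

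The targets depend on a parameter $R$, the square of the frequency at which they differ from $\gamma$. Set
\[
D=\frac{\sqrt d}{R^{3/2}\log d}.
\]
Our first result concerns the mean field dynamics.

\begin{theorem}\label{thm:mf}
There is a universal constant $C_*$ with the following property. Let Assumption~\ref{ass:K} hold and let $C_*\log A\le R\le d$. Then there is a smooth potential $V$ satisfying \eqref{eq:class} such that every run started from $\gamma$ satisfies, for all $t\le e^{R/12}$,
\begin{equation}\label{eq:stall}
\sup_x|X_t(x)-x|\le e^{-R/10},\qquad \KL(\mu_t\|\gamma)\le e^{-R/5},
\end{equation}
and
\begin{equation}\label{eq:far}
\cW_2(\mu_t,\pi)\ge cD,\qquad \TV(\mu_t,\pi)\ge1-CD^{-2}.
\end{equation}
\end{theorem}

Talagrand's inequality \cite{BGL} then gives $\KL(\mu_t\|\pi)\ge cD^2$ as well. Two choices of $R$ are of particular interest.
\begin{itemize}
\item Let $R=d^\beta$ with $0<\beta<1/3$, and suppose that $\log(Bp)=o(d^\beta)$. Up to time $\exp(d^\beta/12)$, the total variation error is $1-o(1)$ and the Wasserstein error is at least $c\,d^{(1-3\beta)/2}/\log d$.
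\item Let $R=d$, and suppose that $\log(Bp)=o(d)$. Reaching Wasserstein accuracy $c/(d\log d)$ takes time at least $e^{d/12}$.
\end{itemize}
For the same targets and the same initial law, the Langevin diffusion reaches relative entropy $\eps$ in time $O(\log(d/\eps))$. Indeed, they satisfy $\KL(\gamma\|\pi)\le d$, by the logarithmic Sobolev inequality and condition (W1) below.

The next theorem treats the particle system. An empirical measure is far from $\pi$ in total variation for trivial reasons, so we exhibit one fixed event whose probability the particles estimate wrongly.

\begin{theorem}\label{thm:ps}
The potential in Theorem~\ref{thm:mf} also has the following property. There is a set $S'\subset\R^d$ with $\pi(S')\ge1-CD^{-2}$ such that, if $N\ge A^{C_*}$ and $x_1(0),\dots,x_N(0)$ are independent with law $\gamma$, then with probability at least $1-N^{-1/25}$ every run started from $\mu_0^N$ satisfies
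\[
\max_i|x_i(t)-x_i(0)|\le e^{-R/10}+N^{-1/5},\qquad \mu_t^N(S')\le CD^{-2}
\]
for all $t\le\min\{e^{R/12},N^{1/5}\}$.
\end{theorem}

For a general family of kernels our potential is a random trigonometric polynomial with $2^d$ coefficients, added to $|x|^2/2$. In the most common cases it can be taken to be explicit and cheap to evaluate.

\begin{proposition}\label{prop:explicit}
Let
\[
V_*(x)=\sum_{i=1}^d\Big(\frac{x_i^2}{2}+\frac{\cos(\sqrt R\,x_i)}{2R}\Big).
\]
If all the kernels are radial, $K_\theta(x,y)=k_\theta(|x-y|)I$, then Theorems~\ref{thm:mf} and~\ref{thm:ps} hold with $V=V_*$. If $\Theta$ is a single point, they hold with $V(x)=V_*(Ox)$ for some orthogonal matrix $O$.
\end{proposition}

\begin{remark}
The theorems concern the Gaussian initialization, and Theorem~\ref{thm:ps} makes no claim for times beyond $N^{1/5}$. In the present generality, some restriction of the latter kind is needed. Take $N=1$ and $K_\theta(x,y)=\phi(x)\phi(y)I$, where $\phi(x)=1+\sin(\omega\cdot x+b)$ and $(\omega,b)$ are the parameters. If $b_t$ is chosen so that the sine has argument $0$ modulo $2\pi$ at the particle, then $\dot x=\omega_t-\nabla V(x)$. The selection rule can therefore steer the particle to a sample of $\pi$. We do not claim that the exponents $1/3$ and $1/5$ are optimal.
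\end{remark}

\section{The characteristic flow near a false equilibrium}\label{sec:flow}

From now on $8\le R\le d$ and $V(x)=|x|^2/2+W(x)$, where $W$ is smooth and satisfies
\begin{itemize}
\item[(W1)] $\|\nabla^2W\|_\op\le\frac12$ and $|\nabla W|\le\frac12\sqrt{d/R}$, and all third order partial derivatives of $W$ are bounded by $d$.
\end{itemize}
In particular \eqref{eq:class} holds. We define the \emph{defect} $\tau(\mu_0)$ of a probability measure $\mu_0$ as the supremum of the two quantities
\begin{equation}\label{eq:defect}
\Big|\int\cA_\pi u\,d\mu_0-\int\cA_\gamma u\,d\gamma\Big|,\qquad
\Big|\int u'\cdot\nabla\cA_\pi u\,d\mu_0-\int u'\cdot\nabla\cA_\gamma u\,d\gamma\Big|
\end{equation}
over all $\theta,\theta'\in\Theta$ and all $u\in\HH_\theta$, $u'\in\HH_{\theta'}$ of norm at most one. The defect compares the dynamics at $\mu_0$, and its linearization there, with those of SVGD for the target $\gamma$ at its equilibrium.

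\begin{proposition}\label{prop:stab}
There is a universal integer $n\ge1$ with the following property. Suppose that $\int|x|\,d\mu_0\le2\sqrt d$ and $\tau(\mu_0)\le\tau$, where $0<\tau\le1/9$. Then every run started from $\mu_0$ satisfies
\[
\sup_x|X_t(x)-x|\le\sqrt\tau,\qquad \KL\big((X_t)_\#\gamma\,\|\,\gamma\big)\le\tau
\qquad\text{for all }t\le T:=\frac1{6A^n\sqrt\tau}.
\]
\end{proposition}

\begin{proof}
In discrete time, for $r\in[t_j,t_{j+1})$ we give every object indexed by $r$ its value at $t_j$. Then \eqref{eq:flow} holds at the times $t=t_j$, and $t$ will always denote such a time. Define
\[
\ell(t)=\int_0^t\|v_r\|\,dr,\qquad \rho_t=(X_t)_\#\gamma .
\]
By \eqref{eq:rep},
\begin{equation}\label{eq:disp}
\sup_x|X_r(x)-x|\le A\,\ell(t)\qquad\text{for }r\le t .
\end{equation}
Let $s_t\in\HH_{\theta_t}$ represent the functional $u\mapsto\int\cA_\gamma u\,d\rho_t$, and let $e_t=v_t-s_t$. Thus $s_t$ is the velocity that SVGD with target $\gamma$ would assign to the tracer $\rho_t$.

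\smallskip\noindent\textbf{Step 1 (expansion along the flow).}
Suppose that $A\ell(t)\le1$, and abbreviate $\ell=\ell(t)$. For $r\le t$, \eqref{eq:rep} and \eqref{eq:disp} give $|v_r(X_r(x))-v_r(x)|\le A^C\|v_r\|\ell$. Hence
\[
X_t(x)-x=\int_0^tv_r(x)\,dr+O(A^C\ell^2).
\]
Let $u\in\HH_{\theta_t}$ have norm at most one, and let $\psi$ be $\cA_\pi u$ or $\cA_\gamma u$. By \eqref{eq:rep} and (W1), $\psi$ is of class $C^2$ and $|\nabla\psi|+|\nabla^2\psi|\le A^C(1+|x|)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\psi(X_t(x))=\psi(x)+\int_0^tv_r(x)\cdot\nabla\psi(x)\,dr+O\big(A^C(1+|x|)\ell^2\big).
\end{equation}
By \eqref{eq:riesz},
\[
\langle e_t,u\rangle=\int(\cA_\pi u)\circ X_t\,d\mu_0-\int(\cA_\gamma u)\circ X_t\,d\gamma .
\]
We insert \eqref{eq:taylor} in both integrals and apply \eqref{eq:defect} with $u'$ proportional to $v_r$. We also use $\int\cA_\gamma u\,d\gamma=0$ to estimate $\langle s_t,u\rangle$. For a universal $n\ge1$ we obtain
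\begin{equation}\label{eq:es}
\|e_t\|\le\tau(1+\ell)+A^n\ell^2,\qquad \|s_t\|\le A^n\ell .
\end{equation}
Put $\ell_*=A^{-n}\sqrt\tau$. Then
\begin{equation}\label{eq:small}
\ell(t)\le\ell_*\quad\Longrightarrow\quad \|e_t\|\le3\tau\ \text{ and }\ \|v_t\|\le\sqrt\tau+3\tau\le1 .
\end{equation}

\smallskip\noindent\textbf{Step 2 (entropy of the tracer).}
We claim that
\begin{equation}\label{eq:ent}
\KL(\rho_t\|\gamma)+\frac12\int_0^t\|v_r\|^2\,dr\le\int_0^t\|e_r\|^2\,dr ,
\end{equation}
provided, in discrete time, that $\|v_{t_j}\|\le1$ whenever $t_j<t$.

In continuous time, the fields $v_r$ and their spatial derivatives are bounded, locally uniformly in $r$. So $X_t$ is a $C^1$ diffeomorphism. The change of variables formula and Liouville's formula give
\[
\log\frac{d\rho_t}{d\gamma}(X_t(x))=-\log\det\nabla X_t(x)+\frac{|X_t(x)|^2-|x|^2}{2}
=-\int_0^t(\cA_\gamma v_r)(X_r(x))\,dr .
\]
Integrating against $\gamma$, we find
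\[
\KL(\rho_t\|\gamma)=-\int_0^t\langle s_r,v_r\rangle\,dr=\int_0^t\big(\langle e_r,v_r\rangle-\|v_r\|^2\big)\,dr .
\]
Young's inequality yields \eqref{eq:ent}.

In discrete time, consider one step, and write $\eta$, $v$, $s$, $e$, $\rho$ for the objects at time $t_j$. By \eqref{eq:rep}, the Frobenius norm of $\nabla v$ is at most $d\sqrt B\|v\|$, and $|v|^2\le dB\|v\|^2$. Thus $|\eta\nabla v|_F\le1/2$, and $x\mapsto x+\eta v(x)$ is a diffeomorphism. The power series of the logarithm shows that $\log\det(I+M)\ge\tr M-|M|_F^2$ when $|M|_F\le1/2$. Therefore the entropy changes in this step by
\begin{align*}
\int\Big(-\log\det(I+\eta\nabla v)+\eta\,x\cdot v+\frac{\eta^2}2|v|^2\Big)d\rho
&\le-\eta\langle s,v\rangle+2\eta^2d^2B\|v\|^2\\
&\le\eta\Big(\langle e,v\rangle-\frac34\|v\|^2\Big)
\le\eta\Big(\|e\|^2-\frac12\|v\|^2\Big).
\end{align*}
Summing over the steps gives \eqref{eq:ent}.

\smallskip\noindent\textbf{Step 3 (conclusion).}
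Let $t\le T$, and suppose that $\ell\le\ell_*$ at all earlier times of the run. By \eqref{eq:small} and \eqref{eq:ent},
\[
\KL(\rho_t\|\gamma)+\frac12\int_0^t\|v_r\|^2\,dr\le9\tau^2t .
\]
Since the entropy is nonnegative, the Cauchy--Schwarz inequality gives
\[
\ell(t)\le\sqrt{18}\,\tau t\le5\tau T=\tfrac56\ell_* .
\]
By continuity of $\ell$ in continuous time, and by induction in discrete time, $\ell(t)\le\ell_*$ for all $t\le T$. The proposition follows from \eqref{eq:disp} and from $9\tau^2T\le\tau$.
\end{proof}

\section{Construction of the targets}\label{sec:targets}

We look for a function $W$ for which $\tau(\gamma)$ is exponentially small while $\pi$ is far from $\gamma$. The second property will follow from (W1) and
\begin{itemize}
\item[(W2)] $\Delta W=-RW$, and $Y:=\int|\nabla W|^2\,d\gamma\ge c_0\,d/(R\log d)$.
\end{itemize}
Here $c_0\in(0,1/16]$ is a universal constant, fixed in the proof of Lemma~\ref{lem:random}.

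\subsection{Distance from the Gaussian}

\begin{lemma}\label{lem:sep}
If (W1) and (W2) hold, then $\cW_2(\gamma,\pi)\ge c_0D/3$. Moreover, there are closed sets $S,S'\subset\R^d$ with
\[
\gamma(S)\ge1-CD^{-2},\qquad \pi(S')\ge1-CD^{-2},\qquad \operatorname{dist}(S,S')\ge c_0D/6 .
\]
\end{lemma}

\begin{proof}
Let $h=\cA_\pi\nabla W=-RW-x\cdot\nabla W-|\nabla W|^2$. Since $h=\cA_\gamma\nabla W-|\nabla W|^2$ as well, integration by parts gives
\[
\int h\,d\pi=0,\qquad\int h\,d\gamma=-Y .
\]
We have $\nabla h=-(R+1)\nabla W-\nabla^2W\,(x+2\nabla W)$, so by (W1)
\begin{equation}\label{eq:gradh}
|\nabla h(x)|\le\tfrac32\sqrt{dR}+\tfrac12|x| .
\end{equation}
The identity $\int x\cdot\nabla V\,d\pi=d$ and the bound $|\nabla W|\le\frac12\sqrt d$ imply $\int|x|^2d\pi\le2d$. Now integrate
\[
|h(x)-h(y)|\le|x-y|\Big(\tfrac32\sqrt{dR}+\tfrac12|x|+\tfrac12|y|\Big)
\]
against an optimal coupling of $\gamma$ and $\pi$. This gives $Y\le3\sqrt{dR}\,\cW_2(\gamma,\pi)$. Since $Y/\sqrt{dR}\ge c_0D$, the first claim follows.

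Both measures have potentials with Hessian at least $I/2$. They therefore satisfy the Poincar\'e inequality $\Var f\le2\int|\nabla f|^2$ \cite{BGL}. Under either measure, $\Var h\le18dR$ by \eqref{eq:gradh}, while $|x|$ has mean at most $\sqrt{2d}$ and variance at most $2$. Put
\[
S=\{|x|\le2\sqrt d,\ h\le-3Y/4\},\qquad S'=\{|x|\le2\sqrt d,\ h\ge-Y/4\}.
\]
By Chebyshev's inequality, $1-\gamma(S)$ and $1-\pi(S')$ are at most $CdR/Y^2+C/d$. This is at most $CD^{-2}$, because $D^2\le d$. Finally, $h$ is $3\sqrt{dR}$-Lipschitz on the ball of radius $2\sqrt d$, which gives the bound on the distance.
\end{proof}

\subsection{Reduction to finitely many kernels}

We write $\vartheta=(\theta,\theta')\in\Theta^2$. Consider a bilinear expression
\begin{equation}\label{eq:form}
(u,u')\mapsto\sum_{|\alpha|,|\alpha'|\le2}\ \sum_{i,j}c_{ij}^{\alpha\alpha'}(x)\,\partial^\alpha u_i(x)\,\partial^{\alpha'}u'_j(x),
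\end{equation}
whose coefficients are continuous, independent of $\vartheta$, and bounded by $A^C(1+|x|)$. By \eqref{eq:rep}, it is represented by a tensor $\Psi_\vartheta(x)\in\HH_\theta\otimes\HH_{\theta'}$ with
\begin{equation}\label{eq:Psi}
\|\Psi_\vartheta(x)\|\le A^C(1+|x|).
\end{equation}
On vectors of norm at most one, the integral of \eqref{eq:form} against a signed measure $\nu$ is bounded by $\|\int\Psi_\vartheta\,d\nu\|$. We use the same notation for linear expressions, in which $u'$ is absent and $\Psi_\vartheta(x)\in\HH_\theta$.

\begin{lemma}\label{lem:net}
For $0<\eps\le1$ there is a set $\cN_\eps\subset\Theta^2$, depending only on $\Theta$ and $\eps$, such that $\log|\cN_\eps|\le2p\log(2/\eps)$ and
\[
\sup_{\vartheta\in\Theta^2}\Big\|\int\Psi_\vartheta\,d\nu\Big\|
\le\max_{\vartheta\in\cN_\eps}\Big\|\int\Psi_\vartheta\,d\nu\Big\|+A^C\sqrt\eps\int(1+|x|)^3\,d|\nu| .
\]
\end{lemma}

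\begin{proof}
Cover $[0,1]^{2p}$ by $\lceil1/\eps\rceil^{2p}$ cubes of side $\eps$, and select a point of $\Theta^2$ in each cube that contains one. By \eqref{eq:rep}, $\langle\Psi_\vartheta(x),\Psi_\vartheta(y)\rangle$ is a sum of at most $A^C$ terms. Each is a product of a coefficient at $x$, a coefficient at $y$, a derivative of $K_\theta$, and, in the bilinear case, a derivative of $K_{\theta'}$. By Assumption~\ref{ass:K}, this inner product is Lipschitz in $\vartheta$ with constant $A^C(1+|x|)^3(1+|y|)^3$. Integrate against $\nu\otimes\nu$ and take square roots.
\end{proof}

We shall combine this with a standard consequence of Gaussian concentration \cite[Sections 2.5 and 5.4]{BLM}. If $Z_1,\dots,Z_m$ are centered Gaussian vectors in Hilbert spaces and $\E\|Z_j\|^2\le\sigma^2$ for all $j$, then
\begin{equation}\label{eq:max}
\E\max_j\|Z_j\|\le\sigma\big(1+\sqrt{2\log m}\big).
\end{equation}

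Since $\cA_\pi u-\cA_\gamma u=-u\cdot\nabla W$, an integration by parts shows that for $\mu_0=\gamma$ the two quantities in \eqref{eq:defect} are
\[
\Big|\int u\cdot\nabla W\,d\gamma\Big|\qquad\text{and}\qquad\Big|\int(u\cdot\nabla W)\,\cA_\gamma u'\,d\gamma\Big| .
\]
Each is bounded by the norm of a vector of the form
\begin{equation}\label{eq:Z}
Z_\vartheta=\sum_{i=1}^d\int\partial_iW(x)\,\Psi^i_\vartheta(x)\,\gamma(dx).
\end{equation}
Here $\Psi_\vartheta^i(x)$ represents $u\mapsto u_i(x)$ in the first case and $(u,u')\mapsto u_i(x)\cA_\gamma u'(x)$ in the second. These tensors satisfy \eqref{eq:Psi} and do not depend on $W$.

\subsection{A random potential}

\begin{lemma}\label{lem:random}
There is a smooth function $W$ satisfying (W1) and (W2) for which $\tau(\gamma)\le A^Ce^{-R/4}$.
\end{lemma}

\begin{proof}
For $y\in\R^d$, define the unit vector
\[
\varphi(y)=\bigotimes_{i=1}^d(\cos y_i,\sin y_i)\in(\R^2)^{\otimes d}.
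\]
Let $G$ be a standard Gaussian vector in $(\R^2)^{\otimes d}$, and set
\[
F(y)=\langle G,\varphi(y)\rangle,\qquad W(x)=aF(\delta x),\qquad\delta=\sqrt{R/d}\le1 .
\]
The constant $a>0$ is chosen below. Clearly $\Delta W=-RW$. Also $\partial_i\varphi=J_i\varphi$, where the orthogonal matrix $J_i$ rotates the $i$-th factor through a right angle.

\smallskip\noindent\textbf{Step 1 (condition (W1)).}
We use the classical net argument for random trigonometric polynomials \cite{Kah}. If $f=\langle G',\varphi\rangle$ for any vector $G'$, then $\partial_if$ is a translate of $f$. Hence $|f(y)-f(y')|\le d\|f\|_\infty|y-y'|_\infty$. It follows that $\|f\|_\infty\le2\max_{\mathcal G}|f|$, where $\mathcal G$ is a grid in the period cell with spacing at most $1/d$ and at most $(7d)^d$ points. This applies to $f=\partial_e^kF$ for every unit vector $e$ and $k=0,1,2$.

The covariance of $F$ is
\[
\prod_i\cos(y_i-y_i')=\E_\sigma\cos\big(\sigma\cdot(y-y')\big),
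\]
with $\sigma$ uniform on $\{\pm1\}^d$. Thus $\partial_e^kF(y)$ is a centered Gaussian variable with variance $\E_\sigma(\sigma\cdot e)^{2k}\le3$. Take a $1/4$-net of the unit sphere with at most $9^d$ points. The norm of a vector, and the operator norm of a symmetric matrix, are at most twice the maximum over this net of the absolute value of the associated linear or quadratic form. A union bound over the net and $\mathcal G$ gives a universal $C_1\ge1$ such that, with probability at least $3/4$,
\[
\sup_y\max\big\{|F|,\ |\nabla F|,\ \|\nabla^2F\|_\op\big\}\le C_1\sqrt{d\log d}.
\]
Choose $a$ so that $a\delta^2C_1\sqrt{d\log d}=1/2$. On this event (W1) holds; for the third derivatives we use that every partial derivative of $F$ is a translate of $F$. Note that
\[
a^2\delta^2=\frac1{4C_1^2R\log d}\le1 .
\]

\smallskip\noindent\textbf{Step 2 (condition (W2)).}
The matrix $\int\varphi(\delta x)\varphi(\delta x)^T\gamma(dx)$ is the $d$-th tensor power of the diagonal matrix with entries $(1\pm e^{-2\delta^2})/2$. Its norm is
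\begin{equation}\label{eq:lambda}
\lambda=\big(e^{-\delta^2}\cosh\delta^2\big)^d\le e^{-R+R^2/(2d)}\le e^{-R/2}.
\end{equation}
The variable $Y$ is a nonnegative quadratic form $\langle G,\Sigma G\rangle$ with mean $\tr\Sigma=a^2\delta^2d=:m$. By \eqref{eq:lambda}, $\int(\partial_iW)^2d\gamma\le a^2\delta^2\lambda|G|^2$ for each $i$, so $\|\Sigma\|_\op\le\lambda m$. Hence $\Var Y=2\tr\Sigma^2\le2\lambda m^2$. By Chebyshev's inequality, $Y\ge m/2$ except with probability at most $8\lambda\le8e^{-4}<1/4$. This gives (W2) with $c_0=1/(16C_1^2)$.

\smallskip\noindent\textbf{Step 3 (the defect).}
For scalar $f\in L^2(\gamma)$, \eqref{eq:lambda} gives
\[
\E\Big(\int f\,\partial_iW\,d\gamma\Big)^2=a^2\delta^2\Big|\int f(x)\varphi(\delta x)\,\gamma(dx)\Big|^2\le\lambda\|f\|^2_{L^2(\gamma)} .
\]
We apply this to the coordinates of $\Psi_\vartheta^i$ in an orthonormal basis and use \eqref{eq:Psi}. The centered Gaussian vectors \eqref{eq:Z} then satisfy $\E\|Z_\vartheta\|^2\le A^C\lambda$. Take $\eps=e^{-R}$, so that $\log|\cN_\eps|\le A^C$. By \eqref{eq:max} and Markov's inequality, with probability at least $3/4$ we have
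\[
\max_{\vartheta\in\cN_\eps}\|Z_\vartheta\|\le A^Ce^{-R/4}
\]
for both kinds of vectors \eqref{eq:Z}. If (W1) also holds, Lemma~\ref{lem:net} with $\nu=\gamma$ extends this bound to all $\vartheta\in\Theta^2$.

The events in the three steps occur together with probability at least $1/4$. Any $G$ in their intersection proves the lemma.
\end{proof}

\subsection{An explicit potential}

Let $W_*=V_*-|x|^2/2$. For an orthogonal matrix $O$, put $W_O(x)=W_*(Ox)$.

\begin{lemma}\label{lem:explicit}
Every $W_O$ satisfies (W1) and (W2). If $\Theta$ is a single point, then $\tau(\gamma)\le A^Ce^{-R/4}$ for some $O$. If all the kernels are radial, this bound holds for every $O$.
\end{lemma}

\begin{proof}
Direct differentiation gives (W1) and $\Delta W_O=-RW_O$. Moreover $Y=d(1-e^{-2R})/(8R)\ge d/(16R)$, so (W2) holds.

Equip the unit sphere with its uniform probability measure $de$, and define
\[
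(\mathcal Tf)(e)=\int f(x)\sin(\sqrt R\,e\cdot x)\,\gamma(dx),\qquad f\in L^2(\gamma).
\]
The operator $\mathcal T\mathcal T^*$ has kernel $e^{-R}\sinh(R\,e\cdot e')$. The even moments of $e\cdot e'$ are at most those of a centered Gaussian variable with variance $1/d$. By Schur's test,
\[
\|\mathcal T\|^2\le e^{-R}\int\cosh(R\,e\cdot e')\,de'\le e^{-R+R^2/(2d)}\le e^{-R/2}.
\]
If $o_1,\dots,o_d$ are the rows of $O$, then $\nabla W_O=-(2\sqrt R)^{-1}\sum_jo_j\sin(\sqrt R\,o_j\cdot x)$. So the vectors \eqref{eq:Z} satisfy
\[
\|Z_\vartheta\|\le\sum_{i,j}\Big\|\int\Psi_\vartheta^i(x)\sin(\sqrt R\,o_j\cdot x)\,\gamma(dx)\Big\| .
\]
Let $O$ be Haar distributed, so that each $o_j$ is uniform on the sphere. Applying the bound on $\mathcal T$ coordinatewise, we get $\E\|Z_\vartheta\|\le A^Ce^{-R/4}$ for each $\vartheta$. If $\Theta$ is a single point, there are only two such vectors, and we choose $O$ so that the sum of their norms is at most its mean.

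If the kernels are radial, the map $u\mapsto O^Tu(O\,\cdot)$ is unitary on each $\HH_\theta$, and it transforms $\cA_\gamma u$ into $(\cA_\gamma u)(O\,\cdot)$. Since $\gamma$ is invariant under $O$, the norm $\|Z_\vartheta\|$ does not depend on $O$. It therefore equals its mean, for every $\vartheta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We take $W$ from Lemma~\ref{lem:random}. Taking it from Lemma~\ref{lem:explicit} instead, the same proofs give Proposition~\ref{prop:explicit}. Below we impose finitely many conditions on $C_*$, all of them universal. Since $A\ge2$ and $R\ge C_*\log A$, we may assume that $R\ge8$ and
\begin{equation}\label{eq:taugamma}
\tau(\gamma)\le e^{-R/5}\le\tfrac1{18}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Apply Proposition~\ref{prop:stab} with $\mu_0=\gamma$ and $\tau=e^{-R/5}$. For $C_*$ large we have $T=e^{R/10}/(6A^n)\ge e^{R/12}$, and \eqref{eq:stall} follows.

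By \eqref{eq:stall} and Pinsker's inequality, both $\cW_2(\mu_t,\gamma)$ and $\TV(\mu_t,\gamma)$ are at most $e^{-R/10}$. Since $1/(d\log d)\le D\le\sqrt d$, for $C_*$ large we have
\[
e^{-R/10}\le\min\{c_0D/6,\ D^{-2}\}.
\]
Lemma~\ref{lem:sep} gives $\cW_2(\gamma,\pi)\ge c_0D/3$ and $\TV(\gamma,\pi)\ge1-CD^{-2}$. The triangle inequality now yields \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ps}]
Write $x_k=x_k(0)$ and $\nu=\mu_0^N-\gamma$.

\smallskip\noindent\textbf{Step 1 (sampling error).}
By \eqref{eq:defect}, $\tau(\mu_0^N)\le\tau(\gamma)+\zeta$. Here $\zeta$ is the supremum of $\|\int\Psi_\vartheta\,d\nu\|$ over $\vartheta\in\Theta^2$ and over the two expressions
\[
u\mapsto\cA_\pi u(x),\qquad(u,u')\mapsto u'(x)\cdot\nabla\cA_\pi u(x).
\]
By (W1), both are of the kind considered in Lemma~\ref{lem:net}. Fix one of them and take $\eps=1/N$. Let $g_1,\dots,g_N$ be independent standard Gaussian variables, independent of the $x_k$. The symmetrization inequality and the comparison of Rademacher and Gaussian sums \cite[Lemmas 6.3 and 4.5]{LT} give
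\[
\E\max_{\vartheta\in\cN_\eps}\Big\|\int\Psi_\vartheta\,d\nu\Big\|
\le\sqrt{2\pi}\ \E\max_{\vartheta\in\cN_\eps}\Big\|\frac1N\sum_{k=1}^Ng_k\Psi_\vartheta(x_k)\Big\| .
\]
Conditionally on the $x_k$, we apply \eqref{eq:max} with $\sigma^2=A^CN^{-2}\sum_k(1+|x_k|)^2$. The right side is then at most $A^C\sqrt{(\log N)/N}$. The remainder in Lemma~\ref{lem:net} has expectation at most $A^CN^{-1/2}$. Therefore
\[
\E\zeta\le A^C\sqrt{(\log N)/N}.
\]

\smallskip\noindent\textbf{Step 2 (the good event).}
Let $S$ and $S'$ be the sets of Lemma~\ref{lem:sep}, and consider the event
\[
\zeta\le N^{-9/20},\qquad\int|x|\,d\mu_0^N\le2\sqrt d,\qquad\mu_0^N(S)\ge\gamma(S)-N^{-1/4}.
\]
By the inequalities of Markov and Chebyshev, it fails with probability at most
\[
A^CN^{-1/20}\sqrt{\log N}+N^{-1}+N^{-1/2}.
\]
This is at most $N^{-1/25}$ when $N\ge A^{C_*}$ and $C_*$ is large. The event depends only on the initial positions, and not on the run.

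\smallskip\noindent\textbf{Step 3 (conclusion).}
On this event, \eqref{eq:taugamma} allows us to apply Proposition~\ref{prop:stab} with $\tau=e^{-R/5}+N^{-9/20}\le1/9$. For $C_*$ large,
\[
T\ge\frac{\min\{e^{R/10},N^{9/40}\}}{6\sqrt2\,A^n}\ge\min\{e^{R/12},N^{1/5}\}.
\]
Up to time $T$, each particle moves by at most $\sqrt\tau\le e^{-R/10}+N^{-1/5}$. This is the first assertion.

If $c_0D/6>1$, then no particle that starts in $S$ reaches $S'$, because $\sqrt\tau\le1$. Hence
\[
\mu_t^N(S')\le1-\mu_0^N(S)\le CD^{-2}+N^{-1/4}\le CD^{-2},
\]
where we used $N^{-1/4}\le1/d\le D^{-2}$. If $c_0D/6\le1$, the same bound holds trivially for a large enough $C$.
\end{proof}

\end{document}
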